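# Semileptonic $B_c$ Decay Beyond Lowest Order and Heavy Quark Mass Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decays $B_c\to B_q^{(*)}$ and $B_c\to D_q^{(*)}$ are studied near zero recoil. A discrete part of heavy flavor symmetry survives in the $B_c$. It equates the two invariant functions of one decay to those of the other, whether or not the $B_c$ is pointlike. For a Coulombic $B_c$, the lowest order result of Jenkins, Luke, Manohar and Savage is extended to next-to-leading order, and the second invariant function is computed. The ratio of the zero recoil form factors of the two decays is obtained at next-to-next-to-leading order. All corrections of order $\Lambda_{\rm QCD}/m_Q$ cancel when this ratio is expressed through the physical decay constants. The results relate $|V_{ub}/V_{cd}|$ to a ratio of semileptonic spectra.

## 1. Introduction

Either constituent of the $B_c$ can decay into a light quark while the other acts as a spectator. Charm decay gives a $B_q^{(*)}$ and bottom decay gives a $D_q^{(*)}$. Jenkins, Luke, Manohar and Savage [1] showed that near zero recoil spin symmetry leaves two functions for each decay, called $\Omega_{1,2}$ and $\Sigma_{1,2}$ respectively. They computed $\Omega_1$ and $\Sigma_1$ for a $B_c$ whose radius $a_0$ is much less than $1/\Lambda$, where $\Lambda\equiv\Lambda_{\rm QCD}$. Each is a decay constant times the Fourier transform of the $B_c$ wavefunction, so that

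$$
\frac{\Sigma_1}{\Omega_1}=\frac{f_D\sqrt{M_D}}{f_B\sqrt{M_B}} . \tag{1.1}
$$

The functions $\Omega_2,\Sigma_2$ were left undetermined, as were the corrections in $\alpha_s$, $a_0\Lambda$ and $1/m_Q$.

These functions have since been computed in a quark model [2] and extracted from lattice data [3]. The pseudoscalar channels have been simulated at physical masses [4,5]. Analytic work near zero recoil still uses the lowest order formulae [6,7]. The higher order calculations we know of concern decays to charmonium at large recoil (see [8]), where the mechanism is different.

We go beyond Ref. [1] in three ways. Section 2 shows that $\Sigma_i=\Omega_i$, apart from known matching coefficients, with no expansion in $a_0\Lambda$ or $\alpha_s(1/a_0)$. The reason is that the $B_c$ feels the two heavy masses only through their reduced mass. Section 3 gives all the vector and axial matrix elements of a Coulombic $B_c$ through relative order $\alpha_s$, including $\Omega_2$ and the term of order $a_0\Lambda$. Section 4 gives the ratio that replaces Eq. (1.1) through relative order $\alpha_s^2$ and $\Lambda/m_Q$. To our knowledge these results are new. We use potential NRQCD [9] and the threshold expansion [10], and errors are assigned by the power counting of those methods.

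## 2. Mass Exchange Symmetry

After charge conjugation of the bottom decay, both processes have the form $Q\bar Q'\to q\bar Q'$. Let $m$ be the pole mass of the decaying quark and $m'$ that of the spectator. Then $(m,m')=(m_c,m_b)$ for $B_c\to B_q^{(*)}$, and $(m,m')=(m_b,m_c)$ for $B_c\to D_q^{(*)}$. The final meson $H$ or $H^*$ has momentum $\mathbf q$ in the $B_c$ rest frame, with $q\lesssim1/a_0$. States are normalized nonrelativistically.

Let $\psi$ be the light quark field and $h$ the nonrelativistic field of $Q$. The weak current is

$$
\bar\psi\Gamma Q=C_X(m,\nu)\,\bar\psi\Gamma\Big(1+\frac{\boldsymbol\alpha\cdot\boldsymbol\pi}{2m}\Big)h+\dots, \tag{2.1}
$$

where $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$, $\boldsymbol\pi=-i\mathbf D$, and $\nu$ is the renormalization scale of the theory with three light flavors. The label is $X=P$ for $\gamma^0,\gamma^0\gamma_5$ and $X=V$ for $\gamma^i,\gamma^i\gamma_5$. At $\nu=m$,

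$$
C_P=1-\frac{2\alpha_s}{3\pi},\qquad C_V=1-\frac{4\alpha_s}{3\pi}.
$$

These coefficients are known to three loops [11], and their anomalous dimension to four [12]. We will need the $\nu$-independent ratio

$$
\rho_X=\frac{C_X(m_b,\nu)}{C_X(m_c,\nu)}=\left[\frac{\alpha_s(m_c)}{\alpha_s(m_b)}\right]^{6/25}\left[1+c_X\frac{\alpha_s(m_c)-\alpha_s(m_b)}{\pi}+\dots\right], \tag{2.2}
$$

with $c_P=0.894$ and $c_V=1.561$.

The kinetic energies must be kept in the leading Hamiltonian, and they break heavy flavor symmetry [1]. Introduce the reduced mass $\mu$ and write

$$
\frac1m=\frac1{2\mu}+\delta,\qquad \frac1{m'}=\frac1{2\mu}-\delta .
$$

If $\mathcal H_0$ describes gluons and light quarks coupled to static sources, the Hamiltonian is

$$
\mathcal H=\mathcal H_\mu+\frac\delta2\left(\boldsymbol\pi^2-\boldsymbol\pi'^2\right),\qquad 
\mathcal H_\mu=\mathcal H_0+\frac{\boldsymbol\pi^2+\boldsymbol\pi'^2}{4\mu}. \tag{2.3}
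$$

The two decays have the same $\mathcal H_\mu$ and the same operator $\bar\psi\Gamma h$. They differ only in the sign of $\delta$. Each of $\delta\boldsymbol\pi^2$ and $\delta\boldsymbol\pi'^2$ is as large as the binding energy, so we must show that their difference is a small perturbation.

First, $\mathcal H_\mu$ is invariant under charge conjugation combined with $Q\leftrightarrow Q'$, and the perturbation is odd. Consider the $Q\bar Q'$ levels built on the ground state of $\mathcal H_0$. On their orbital wavefunctions this operation is $\mathbf r\to-\mathbf r$, the same as parity. The perturbation conserves parity and both heavy spins, so it has no matrix elements among these levels. Their small spacings therefore do not enter the first order correction to the $B_c$ state.

Second, in the $B_c$ rest frame

$$
\boldsymbol\pi^2-\boldsymbol\pi'^2=-(\boldsymbol\pi-\boldsymbol\pi')\cdot\mathbf P_L ,
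$$

where $\mathbf P_L$ is the momentum of the light degrees of freedom. The matrix element of the perturbation to an excited state of these degrees of freedom is at most of order $\delta P_L/a_0$. The excitation costs an energy of at least order $P_L$. The admixture is thus at most of order $\delta/a_0$, which is of the order of the heavy quark velocity. Neither step requires $a_0\Lambda$ or $\alpha_s(1/a_0)$ to be small.

In the final meson, $\delta$ produces ordinary corrections of order $\delta\Lambda$ and $\delta q$. The chromomagnetic interaction and the $1/m$ term of Eq. (2.1) split into symmetric and antisymmetric parts in the same way, and only the antisymmetric parts distinguish the decays. Hence, at equal $\mathbf q$,

$$
\boxed{\ \langle \bar D_q^{(*)}|\bar\psi\Gamma b|B_c^-\rangle=\rho_X\,\langle B_q^{(*)}|\bar\psi\Gamma c|B_c^+\rangle+O(\delta/a_0,\ \delta\Lambda).\ } \tag{2.4}
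$$

With $C_X$ factored out of the invariant functions, this is $\Sigma_1=\Omega_1$ and $\Sigma_2=\Omega_2$. Two functions describe all twelve form factors of the two decays.

It is useful to write the common amplitude as an overlap. In the adiabatic approximation [9], the $B_c$ is a superposition, with wavefunction $\Psi(r)$, of ground states of $\mathcal H_0$ with $Q$ at $\mathbf r$ relative to $\bar Q'$. The static matrix element of $\psi^\dagger h$ between such a state and the final meson contains no heavy mass. Spin symmetry, rotations and parity restrict it to two radial functions $g$ and $f$, and the amplitude is

$$
\mathcal A_\Gamma=C_X\int d^3r\,e^{i\mathbf q\cdot\mathbf r}\,\Psi(r)\;u^\dagger\big[g(r)-if(r)\,\boldsymbol\alpha\cdot\hat{\mathbf r}\big]\gamma^0\Gamma\,u . \tag{2.5}
$$

The spinors $u$ have only upper components. Coupling them to the spectator spin gives $u^\dagger u\to1$ for $H$ and $u^\dagger\boldsymbol\sigma u\to\boldsymbol\epsilon^*$ for $H^*$. Comparing with $\langle H|\bar\psi\gamma^\mu h|B_c\rangle=\Omega_1v^\mu+a_0\Omega_2q^\mu$ gives

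$$
\Omega_1=\int d^3r\,j_0(qr)\,\Psi g,\qquad a_0\Omega_2=\frac1q\int d^3r\,j_1(qr)\,\Psi f . \tag{2.6}
$$

Overlaps of this kind are familiar from quark models [2]. Here $g$ and $f$ are QCD matrix elements, and they can be calculated at small $r$.

## 3. The Pointlike Limit

We now take $\Lambda\ll\mu\alpha_s^2$, so that $a_0=1/(\mu\kappa)$ with $\kappa=C_F\alpha_s$ at lowest order. The velocity $1/(\mu a_0)$ counts as $\alpha_s$. There are then four effects of relative order $\alpha_s$:

- the hard coefficient $C_X$;
- gluons of momentum $1/a_0$ attached to the light quark;
- the one-loop static potential;
- recoil terms of order $q/m$.

Gluons of longer wavelength are treated in Sect. 5.

At lowest order, $f=0$ and $g=F(\nu)/\sqrt{12}$. Here $F$ is the static decay constant, defined by $f_H\sqrt{M_H}=C_P(m',\nu)F(\nu)$. The normalization follows from $f_H\sqrt{M_H/2}=\sqrt3\sqrt2\,g$, where $\sqrt3$ and $\sqrt2$ come from the color and spin singlets. It agrees with Ref. [2] and is smaller by $\sqrt6$ than that of Ref. [1].

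Consider the one-gluon graphs in Coulomb gauge, with the final light quark momentum set to zero. Exchange between $Q$ and $\bar Q'$ is instantaneous and is already contained in $\Psi$. The self energies and the $Q$–$q$ vertex graph contain no momentum of order $1/a_0$, and are scaleless. Their ultraviolet poles renormalize $\bar\psi\Gamma h$. The local operator defining $F$ has the same renormalization constant, so these graphs leave no remainder in the matching.

The remaining graph is exchange between the light quark and the spectator. The light quark leaves the weak vertex with momentum $\mathbf l$ and negligible energy, and is brought to rest by the Coulomb field. The potential times the propagator is

$$
K(\mathbf l)=\left(-\frac{4\pi\kappa}{l^2}\right)\left(-\frac{\boldsymbol\alpha\cdot\mathbf l}{l^2}\right). \tag{3.1}
$$

This is to be integrated against $\tilde\Psi(\mathbf l-\mathbf q)$, where $\tilde\Psi$ is the Fourier transform of $\Psi$. In position space,

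$$
\int\frac{d^3l}{(2\pi)^3}\,e^{-i\mathbf l\cdot\mathbf r}K(\mathbf l)=-\frac{i\kappa}2\,\boldsymbol\alpha\cdot\hat{\mathbf r}. \tag{3.2}
$$

The graph contributes to $f$ and not to $g$. The value $f/g=\kappa/2$ is the familiar ratio of small to large components at the origin of a Dirac–Coulomb wavefunction. No logarithm of $\nu a_0$ appears, as required by the equality of the two anomalous dimensions.

The term of order $a_0\Lambda$ comes from expanding $\psi$ covariantly about the position of the spectator. By rotational invariance, $\mathbf r\cdot\mathbf D\psi$ contributes only a term $f=br\,g$. Applying $\boldsymbol\alpha\cdot\boldsymbol\pi$ to it gives $3b$. The Dirac equation replaces $\boldsymbol\alpha\cdot\boldsymbol\pi$ by $iD_0-m_q$. Since $D_0$ annihilates a static field, $iD_0$ measures the total residual energy $\bar\Lambda=M_H-m'$. Thus $3b=\bar\Lambda-m_q$, and

$$
g=\frac F{\sqrt{12}},\qquad f=\frac F{\sqrt{12}}\left[\frac\kappa2+\frac{\bar\Lambda-m_q}3\,r\right]. \tag{3.3}
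$$

Next we need the wavefunction. For three light flavors the one-loop potential [13] is

$$
V=-\frac\kappa r\left[1+\eta\ln\frac{2e^{\gamma_E}r}{a_0}\right],\qquad \kappa=C_F\alpha_s\Big(1+\frac{7\alpha_s}{4\pi}\Big),\qquad \eta=\frac{9\alpha_s}{2\pi}, \tag{3.4}
$$

with $a_0=1/(\mu\kappa)$ and $\alpha_s=\alpha_s(2/a_0)$. In units $a_0=\mu=1$, first order perturbation theory gives the energy $-\frac12-\eta$. Define $W(s)=\int_0^\infty dr\,e^{-sr}\Psi(r)/\Psi(0)$. To order $\eta$, the radial equation becomes

$$
(1+2\eta-s^2)W'+2W=1+\frac{2\eta}{1+s}\ln\frac{1+s}2 . \tag{3.5}
$$

Set $t=(1-s)/(1+s)$, so that $(1-s^2)\,d/ds=-2t\,d/dt$. Substitution shows that the solution with $sW\to1$ at large $s$ is

$$
W=\frac{1+t}2+\frac\eta2\left\{t\Big[\frac{\pi^2}6-{\rm Li}_2(-t)\Big]-(1+t)\ln(1+t)+\frac{1-t^2}2\right\}.
$$

Its derivative is

$$
-W'=\frac{1+\eta\left[\pi^2/6-1-t-{\rm Li}_2(-t)\right]}{(1+s)^2}. \tag{3.6}
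$$

The first order change in $\Psi$ must be orthogonal to $e^{-r}$. Equivalently, the change in $\Psi(0)W''$ must vanish at $s=1$. Since $t+{\rm Li}_2(-t)=O(t^2)$, this fixes

$$
\Psi(0)=\pi^{-1/2}\left[1+\eta\left(1-\frac{\pi^2}{6}\right)\right],
$$

in agreement with the known wavefunction at the origin [14]. The Fourier transform follows from Eq. (3.6) at $s=-iq$. Restoring units, and writing $x=a_0q$ and $t=(1+ix)/(1-ix)$, we find

$$
\boxed{\ \Omega_1=\frac{f_H\sqrt{M_H}}{C_P(m',\nu)}\sqrt{\frac{4\pi a_0^3}{3}}\ \frac1x\,{\rm Im}\,\frac{1-\eta\,[\,t+{\rm Li}_2(-t)\,]}{(1-ix)^2}.\ } \tag{3.7}
$$

At zero recoil this is

$$
\Omega_1(0)=\frac{4f_H\sqrt{M_H}}{C_P(m',\nu)}\sqrt{\frac{\pi a_0^3}{3}}\left[1-\eta\Big(2-\ln2-\frac{\pi^2}{12}\Big)\right]. \tag{3.8}
$$

There is no term of order $a_0\Lambda$ in $\Omega_1$ at any $x$.

For $\Omega_2$ the Coulomb wavefunction suffices, with $\tilde\Psi=8\sqrt{\pi a_0^3}/(1+x^2)^2$. Elementary integration gives

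$$
\int d^3r\,j_1(qr)\Psi=x\,\tilde\Psi,\qquad \int d^3r\,r\,j_1(qr)\Psi=-\frac{d\tilde\Psi}{dq}.
$$

Eqs. (2.6) and (3.3) then yield

$$
\boxed{\ \frac{a_0\Omega_2}{\Omega_1}=\frac1{2\mu}+\lambda,\qquad \lambda=\frac43\,\frac{(\bar\Lambda-m_q)\,a_0^2}{1+a_0^2q^2}.\ } \tag{3.9}
$$

The term $1/2\mu$ has the same size as the recoil corrections, which we now add at tree level. The spectator keeps its momentum $\mathbf q$, so $Q$ has momentum $-\mathbf q$ in Eq. (2.1). The final meson moves with velocity $\mathbf q/m'$, which boosts the light quark spinor. Therefore

$$
\mathcal A_\Gamma=C_X\Omega_1\,u^\dagger\Big[1+\Big(\frac1{2\mu}+\lambda+\frac1{2m'}\Big)\boldsymbol\alpha\cdot\mathbf q\Big]\gamma^0\Gamma\Big[1-\frac{\boldsymbol\alpha\cdot\mathbf q}{2m}\Big]u . \tag{3.10}
$$

To first order, the nonvanishing matrix elements are

$$
\begin{aligned}
\langle H|V^0|B_c\rangle&=C_P\Omega_1, &
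\langle H|\mathbf V|B_c\rangle&=C_V\Omega_1\Big(\frac1{m'}+\lambda\Big)\mathbf q,\\
\langle H^*|\mathbf A|B_c\rangle&=C_V\Omega_1\,\boldsymbol\epsilon^*, &
\langle H^*|A^0|B_c\rangle&=C_P\Omega_1\Big(\frac1{m'}+\lambda\Big)\boldsymbol\epsilon^*\!\cdot\mathbf q,\\
\langle H^*|\mathbf V|B_c\rangle&=iC_V\Omega_1\Big(\frac1\mu+\lambda\Big)\boldsymbol\epsilon^*\!\times\mathbf q , &&
\end{aligned}\tag{3.11}
$$

with $C_X=C_X(m,\nu)$. The scale $\nu$ cancels between these coefficients and Eq. (3.7), and their ratio sums the logarithms of $m/m'$.

The spatial current matters even for massless leptons. The rate to $H$ depends on $V^0+k^0\,\mathbf V\cdot\mathbf q/q^2$, where the lepton pair energy is $k^0\simeq m$. At leading order, Eq. (3.11) multiplies the amplitude obtained from $\Omega_1$ alone by $1+m/m'$. The form factor $f_+$ is thus determined here only at leading order in $\alpha_s$.

## 4. The Zero Recoil Ratio

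At $\mathbf q=0$, define $h_P$ and $h_V$ by $\langle H|V^0|B_c\rangle=h_P$ and $\langle H^*|\mathbf A|B_c\rangle=h_V\boldsymbol\epsilon^*$. Let

$$
R_X=\frac{h_X(B_c\to D_q^{(*)})}{h_X(B_c\to B_q^{(*)})}.
$$

Computing $h_X$ to order $\alpha_s^2$ would require the second order wavefunction and the two-loop value of $g$. Neither is needed for $R_X$. The wavefunction belongs to the same meson in both decays, and $g$ contains no heavy mass. The terms of order $\alpha_sa_0\Lambda$ in $g$ cancel for the same reason. We collect all these in a common factor $\mathcal N$. What remains are terms with one power of $1/m$ or $1/m'$, at tree level and at one loop.

Let $d_P=3$ and $d_V=-1$. Between upper spinors, $\alpha^k\gamma^0\Gamma\alpha^k=d_X\,\gamma^0\Gamma$ for the two currents of interest. If $\boldsymbol\sigma'$ is the spectator spin, then $\boldsymbol\sigma\cdot\boldsymbol\sigma'=-d_X$ in the final meson.

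At tree level, integrate the $1/m$ term of Eq. (2.1) by parts so that it acts on the term $f=br\,g$. It gives the relative correction

$$
\frac{d_Xb}{2m}=\frac{d_X(\bar\Lambda-m_q)}{6m}.
$$

The kinetic and chromomagnetic interactions of the spectator in the final meson change $F$ to some value $F_X$. The same $F_X$ occurs in the physical decay constant [15],

$$
f_X\sqrt{M_X}=C_X(m',\nu)\,F_X\left[1-\frac{d_X(\bar\Lambda-m_q)}{6m'}\right]. \tag{4.1}
$$

Here $f_X$ and $M_X$ refer to $H$ for $X=P$ and to $H^*$ for $X=V$. Eliminating $F_X$ leaves the total correction

$$
\frac{d_X(\bar\Lambda-m_q)}6\Big(\frac1m+\frac1{m'}\Big). \tag{4.2}
$$

This is symmetric in the two masses and cancels in $R_X$.

At one loop, we again use Coulomb gauge. Transverse gluon exchange between the heavy quarks is of order $1/mm'$ and belongs to the potential. A gluon running from the current to the spectator is also of order $1/mm'$, and is of higher order. The $Q$–$q$ vertex graph remains scaleless. Only the graph of Eq. (3.1) needs correcting.

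Before the exchange, the light quark has momentum $\mathbf l$ and the spectator has momentum $-\mathbf l$. Both end at rest. The light quark energy is therefore $l^0=-l^2/2m'$, and its propagator is $-(\boldsymbol\alpha\cdot\mathbf l+l^0)/l^2$. The convection current of the spectator is longitudinal and drops out. Its spin current is $i\boldsymbol\sigma'\times\mathbf l/2m'$. Including the $1/m$ term in the weak current, the graph is

$$
\frac{4\pi\kappa}{l^4}\Big[1-\frac{i\boldsymbol\alpha\cdot(\boldsymbol\sigma'\times\mathbf l)}{2m'}\Big]\Big[\boldsymbol\alpha\cdot\mathbf l-\frac{l^2}{2m'}\Big]\gamma^0\Gamma\Big[1+\frac{\boldsymbol\alpha\cdot\mathbf l}{2m}\Big]. \tag{4.3}
$$

We have put the spectator on its pole. Using the pole of $Q$ instead changes $l^0$ by $l^2/2\mu+E_b$, where $E_b$ is the binding energy. The Schrödinger equation converts this change into a two-gluon graph with no heavy masses, which is part of $\mathcal N$.

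Between upper spinors, the angular average of $-i\boldsymbol\alpha\cdot(\boldsymbol\sigma'\times\mathbf l)\,\boldsymbol\alpha\cdot\mathbf l$ is $-\frac23l^2\,\boldsymbol\sigma\cdot\boldsymbol\sigma'$. Eq. (4.3) therefore reduces to $\gamma^0\Gamma$ times

$$
\frac{4\pi\kappa}{l^2}\left[\frac{d_X}{6m}-\frac1{2m'}+\frac{d_X}{3m'}\right]. \tag{4.4}
$$

The Schrödinger equation at zero momentum gives

$$
\int\frac{d^3l}{(2\pi)^3}\,\frac{4\pi\kappa}{l^2}\,\tilde\Psi(\mathbf l)=E_b\,\tilde\Psi(0),\qquad E_b=\frac{\mu\kappa^2}2 .
$$

Combining this with Eq. (4.2),

$$
h_X=\mathcal N\,\frac{C_X(m,\nu)}{C_X(m',\nu)}\,f_X\sqrt{M_X}\left[1+\frac{d_X(\bar\Lambda-m_q)}{6\mu}+E_b\Big(\frac{d_X}{6m}+\frac{2d_X-3}{6m'}\Big)\right]. \tag{4.5}
$$

There are two checks on this result. The first uses the equations of motion, as in Refs. [15,16]. At zero recoil they give

$$
\int d^3x\;\psi^\dagger\boldsymbol\alpha\cdot\boldsymbol\pi\,h=(-i\partial_0-m_q)\int d^3x\;\psi^\dagger h ,
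$$

and $-i\partial_0$ is the change in residual energy, $\bar\Lambda+E_b$. The $1/m$ current must therefore contribute $(\bar\Lambda+E_b-m_q)/2m$ to $h_P$. Our tree and one-loop terms add up to exactly this, which confirms both terms of $f$ in Eq. (3.3).

The second check is gauge invariance of the on-shell amplitude. In Feynman gauge, the convection current of the spectator adds $2\pi\kappa/(m'l^2)$ to Eq. (4.4). The last $Q\bar Q'$ exchange also acquires retardation and convection terms,

$$
-\pi\kappa\left(\frac1{m'^2}+\frac1{mm'}\right)=-\frac{\pi\kappa}{\mu m'} .
$$

Multiplied by the propagator $2\mu/l^2$, these cancel the first change.

For $d_P=3$, the bracket in Eq. (4.5) is $1+(\bar\Lambda+E_b-m_q)/2\mu$, which is completely symmetric. For $d_V=-1$, the last term is $-E_b(1/6m+5/6m')$. Taking the ratio of the two decays gives

$$
\boxed{\begin{aligned}
R_P&=\rho_P^2\,\frac{f_{D_q}\sqrt{M_{D_q}}}{f_{B_q}\sqrt{M_{B_q}}},\\[4pt]
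R_V&=\rho_V^2\,\frac{f_{D_q^*}\sqrt{M_{D_q^*}}}{f_{B_q^*}\sqrt{M_{B_q^*}}}\left[1-\frac{16}{27}\,\alpha_s^2\,\frac{m_b-m_c}{m_b+m_c}\right].
\end{aligned}} \tag{4.6}
$$

The relative errors are of order $\alpha_s^3$ and $a_0^2\Lambda^2$, provided $\rho_X$ is evaluated with two-loop matching [11,12].

One factor of $\rho_X$ comes from the weak currents. The other removes the matching coefficients contained in the decay constants. In the static limit the ratio of $f\sqrt M$ tends to $1/\rho_X$, and Eq. (2.4) is recovered. Eq. (1.1) is therefore missing a factor that is already present in the leading logarithmic approximation.

## 5. Corrections

We first consider gluons with wavelength much larger than $a_0$. Their monopole couplings to $Q$ and $\bar Q'$ cancel before the decay, and their effect after the decay is contained in $F$. The leading remaining coupling is $\mathbf r\cdot g_s\mathbf E$, which takes the pair to a color octet $P$ wave at an energy cost $\Delta E\sim\mu\alpha_s^2$ [17].

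Ref. [1] estimated these effects as $(a_0\Lambda)^3$, from two-gluon couplings to the $B_c$. However, one gluon is enough, because the octet pair can decay weakly and the final state can absorb the gluon. The relative size is $\alpha_sa_0\Delta E\sim\alpha_s^2$ in perturbation theory, and $a_0\Lambda^2/\Delta E$ nonperturbatively. For $\Lambda\ll\Delta E$ these are smaller than the terms of order $\alpha_s$ and $a_0\Lambda$ kept in Sect. 3. For $\Lambda\sim\Delta E$, the second would compete with $\lambda$ in Eq. (3.9).

The dipole term is odd in $\mathbf r$, so at zero recoil it needs a second odd factor. This can be $\mathbf r\cdot\mathbf D$, $\boldsymbol\alpha\cdot\boldsymbol\pi/m$ or $\kappa\,\boldsymbol\alpha\cdot\hat{\mathbf r}$. Each gives a total of order $\alpha_s^3$ or $a_0^2\Lambda^2$. A chromomagnetic transition to the octet gives $\alpha_s\Delta E/m$ and $\Lambda^2/(m\Delta E)$, which are of the same two orders.

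The other omitted terms in Eq. (4.6) are no larger:

- Radiative corrections to the $1/m$ operators are of order $\alpha_sE_b/m$ and $\alpha_s\Lambda/m$.
- One-loop graphs with two inverse heavy masses, and two-loop graphs with one, are of order $\alpha_s^3$.
- Hard gluons attached to the spectator give four-quark operators, suppressed by $(ma_0)^{-3}$.

We have not displayed logarithms of $\alpha_s$ in these estimates.

The physical $B_c$ is not Coulombic, and this limits the numerical use of Sects. 3 and 4. With the radius $a_0\simeq(500\ {\rm MeV})^{-1}$ adopted in Ref. [1], the lowest order value of $\Omega_1(0)$ is about 6, whereas the lattice form factor is about 0.8. Eq. (3.7) describes the heavy quark limit and should not be used for absolute rates. Eq. (2.4) does not depend on the pointlike expansion, but its corrections of order $\delta/a_0$ and $\delta\Lambda$ have been computed here only in that expansion.

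The ratios can be compared with the lattice using $h_P=f_0(M_{B_c}+M_H)/(2\sqrt{M_{B_c}M_H})$ at zero recoil. The endpoint values are approximately $f_0=0.82$ for $B_c\to B_s$ [4] and $f_0=0.74$ for $B_c\to D_s$ [5]. We quote these for orientation and have not re-evaluated the published fits. Taking $\alpha_s(m_c)=0.35$ and $\alpha_s(m_b)=0.22$ in Eq. (2.2), with $f_{D_s}=250$ MeV and $f_{B_s}=230$ MeV [18], gives:

| | $R_P$ for $q=s$ |
|---|---|
| Lowest order, Eq. (1.1) | 0.66 |
| Pointlike limit, Eq. (4.6) | 0.88 |
| Mass exchange, Eq. (2.4) | 1.16 |
| Lattice | about 1.05 |

Eq. (1.1) misses the lattice value by almost 40%. The symmetry relation, which uses no hadronic input, is within about 10%.

## 6. Conclusions

The transitions $B_c\to B_q^{(*)}$ and $B_c\to D_q^{(*)}$ are governed by the same two functions, for any size of the $B_c$. In the pointlike limit these functions are given by Eqs. (3.7) and (3.9), and the zero recoil ratio is given to one further order by Eq. (4.6). We have not treated the decays to charmonium.

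Near zero recoil, the spectrum for a vector final state is

$$
\frac{d\Gamma}{dq}=\frac{G_F^2|V|^2}{4\pi^3}(M_{B_c}-M_{H^*})^2\,h_V^2\,q^2 .
$$

Neglecting isospin breaking and electroweak corrections,

$$
\left|\frac{V_{ub}}{V_{cd}}\right|^2=\frac1{R_V^2}\left(\frac{M_{B_c}-M_{B^*}}{M_{B_c}-M_{D^*}}\right)^2\lim_{q\to0}\frac{d\Gamma(B_c\to D^{*0}\ell\nu)/dq}{d\Gamma(B_c\to B^{*0}\ell\nu)/dq}. \tag{6.1}
$$

At leading order in the heavy quark expansion, $R_V=\rho_V\simeq1.2$. This determination needs neither the $B_c$ wavefunction nor a decay constant, and it does not rely on $SU(3)$ symmetry. Its accuracy at the physical charm mass can be tested on the lattice, by following $R_X$ as the two heavy masses are moved apart at fixed reduced mass.
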